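\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\n}{\nabla}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
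\newcommand{\bK}{\bar{K}}
\newcommand{\ddz}{\frac{dz}{z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Exponents of flat $G$-bundles]{Flat $G$-bundles with varying
exponents and the connection problem for semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semisimple group. A formal flat $G$-bundle can be
deformed by changing its exponents, and exponents that differ by a
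cocharacter give isomorphic bundles. We use the Zariski density of the
cocharacter lattice to study meromorphic flat $G$-bundles with
arbitrary, possibly ramified, irregular singularities. We show that the
solvability of the weak Deligne--Simpson problem does not depend on the
nonresonant exponents, and that irreducible solutions can disappear only
when a Levi subgroup has a moduli space which is at least as large. We
then prove that every cohomologically rigid flat $G$-bundle has the
three classical properties of the hypergeometric equation. It satisfies
contiguity relations. It remains irreducible exactly when finitely many
affine functions of the exponents are not integers. Up to algebraic,
exponential, and trigonometric factors, its connection coefficients are
products of Gamma functions of the same affine functions.
\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest questions about linear differential equations ask
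which collections of local data come from a global equation and how much
of the monodromy can be computed from these data. For the hypergeometric
equation, both have complete answers. An equation exists for all values
of the exponents. Shifting the exponents by integers changes its
solutions by contiguity relations. It is irreducible unless one of four
linear combinations of the exponents is an integer. Finally, Gauss's
formula expresses its connection coefficients through the Gamma
function, evaluated at these combinations and at the differences of the
local exponents.

Much of this picture is known for $\GL_n$. Katz showed that every rigid
local system is obtained from one of rank one by twists and middle
convolutions~\cite{Katz}, and Arinkin proved the irregular
analogue~\cite{Ari}. The irreducibility criterion for ${}_nF_{n-1}$ is
in the work of Beukers and Heckman~\cite{BH}. By following Katz's
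algorithm, Oshima obtained contiguity relations, irreducibility
criteria, and connection formulas for rigid Fuchsian
equations~\cite{Osh1,Osh2}; see also \cite{Yok}. The existence question
is the Deligne--Simpson problem. In the tame case, it was solved by
Kostov for generic eigenvalues~\cite{Kos}. For arbitrary eigenvalues,
Crawley-Boevey and Shaw gave a sufficient condition~\cite{CBS}, which
has recently been shown to be necessary~\cite{CBH,Shu,Hen}. Hiroe solved
the additive problem for unramified irregular singularities~\cite{Hir}.

These arguments use middle convolution, the Fourier transform, or
quivers, and none of these is available for a general group $G$. On the
other hand, there are many interesting flat $G$-bundles. Frenkel and
Gross constructed a rigid one for every simple group~\cite{FG}, and
further examples appear in \cite{Chen,KS}. Their irregular singularities
are ramified and contain regular strata in the sense of Bremer and Sage,
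who classified such formal bundles in \cite{BS}. The Deligne--Simpson
problem with one singularity of this kind and one regular singularity is
studied in \cite{JY,KW}, and Hohl and Jakob have used Stokes data to
prove that several of the examples are physically rigid~\cite{HJ}. The
problem for general reductive groups is raised again in \cite{Hen}.

The purpose of this paper is to describe how flat $G$-bundles depend on
their exponents, for every semisimple group and all formal types. The
method rests on one observation. The exponents $\nu$ range over a vector
space $\fa$, and the moduli problem is algebraic in $\nu$. However, the
formal isomorphism class only depends on $\nu$ modulo a lattice
$\Lambda$. (For regular strata, $\Lambda$ consists of translations in
the relative affine Weyl group of \cite{BS}.) Since $\Lambda$ is Zariski
dense, any exponent can be moved into any nonempty Zariski open set
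without changing the problem.

After recalling some facts on formal types and Stokes data in
Section~\ref{sec:prelim}, we construct algebraic families over open
subsets of $\fa$ in Section~\ref{sec:fam}. We apply them to the
Deligne--Simpson problem in Section~\ref{sec:DS}. Theorem~\ref{DSthm}
states that if there is a solution with finite automorphism group for
one nonresonant exponent, then there is one for all nonresonant
exponents. It also shows that there is an irreducible solution unless
the problem has a solution in a proper Levi subgroup with at least as
many moduli. This extends to all groups and formal types the passage
from generic to arbitrary eigenvalues in the theorem of Crawley-Boevey
and Shaw.

The last two sections concern rigid flat $G$-bundles. In
Section~\ref{sec:contig}, we establish contiguity relations
(Theorem~\ref{contig}) and extract from them finitely many affine
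functions $\ell_1,\dots,\ell_k$ on $\fa$. Theorem~\ref{irrthm} shows
that the bundle with nonresonant exponent $\nu$ is irreducible if and
only if no $\ell_i(\nu)$ is an integer. Our main result is
Theorem~\ref{gauss}, according to which every connection coefficient has
the form
\begin{equation*}
(\text{algebraic})\cdot(\text{rational trigonometric})\cdot
e^{\kappa(\nu)}\prod_{i=1}^k\Gamma(\ell_i(\nu))^{m_i}
\end{equation*}
with $\kappa$ linear and $m_i\in\Z$. When all the singularities contain
regular strata, this applies to every entry of every Stokes matrix and
connection matrix. As far as we know, these results are new even for
$\SL_n$ in this generality.

Several ideas come from earlier work. Integer shifts of exponents are
basic to the work of Bolibruch and Kostov~\cite{AB,Kos}. Gamma factors
were obtained from difference equations by Loeser and Sabbah in their
study of period determinants~\cite{LS}, and Lemma~\ref{spec} is a
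variant of Langton's valuative argument~\cite{Lan}.

Our results have two limitations. They do not decide whether a given
family of formal types admits a solution for any exponent at all. Also,
the functions $\ell_i$ are determined by the contiguity relations, which
are algebraic, but we do not give a combinatorial rule for them in terms
of the formal types. We hope that both questions can be approached by
letting $\nu$ tend to infinity, where flat bundles degenerate to Higgs
bundles.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected semisimple group over $\C$ with Lie algebra $\fg$
and Killing form $\langle\,,\rangle$. We fix a faithful representation
$G\subset\SL(V)$. Let $X$ be a smooth connected projective curve,
$\Sigma\subset X$ a nonempty finite set, and $U=X\setminus\Sigma$. At
each $x\in\Sigma$, we choose a local coordinate $z$, and we write
$F=\C((z))$ and $\tau=z\frac{d}{dz}$.

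\subsection{Formal types and exponents}

A formal flat $G$-bundle is given by an operator $d+a\ddz$ with
$a\in\fg(F)$, and $G(F)$ acts by $g\cdot a=\Ad(g)a-\tau(g)g^{-1}$.
Throughout the paper, we fix for each $x\in\Sigma$ an element
$a_x\in\fg(F)$ and a torus $A_x\subset G$ that centralizes it. Set
\begin{equation*}
A=\prod_xA_x,\qquad \fa=\Lie(A)=\bigoplus_x\fa_x,\qquad
\Lambda=X_*(A)\subset\fa .
\end{equation*}
Elements $\nu=(\nu_x)\in\fa$ are called \emph{exponents}, and we write
$a_x(\nu)=a_x+\nu_x$. For $n\in\Lambda$, we have
\begin{equation}\label{shift}
z^{-n_x}\cdot a_x(\nu)=a_x(\nu+n).
\end{equation}

Let $\fg=\bigoplus\fg_\lambda$ be the weight decomposition for $A_x$.
The operator $\partial_\nu=\tau+\ad a_x(\nu)$ acts on $\fg_\lambda(F)$
as $\partial_0+\lambda(\nu_x)$. By the Levelt--Turrittin theorem, the
eigenvalues $e$ of $\partial_0$ on $\fg_\lambda(F)$ form a finite union
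of cosets of $\Z$. We call the functions $\lambda(\nu_x)+e$ with
$\lambda\ne0$ the \emph{resonance forms}.

\begin{defn}
An exponent $\nu$ is \emph{nonresonant} if no resonance form vanishes at
$\nu$. Equivalently, none of the differential modules
$(\fg_\lambda(F),\partial_\nu)$ with $\lambda\neq0$ has a trivial
subquotient.
\end{defn}

Let $M_x$ be the centralizer of $A_x$ in $G$. The stabilizer of $a_x$ in
$M_x(F)$ is an algebraic group over $\C$, since it is a closed subgroup
of the units in the finite-dimensional algebra of horizontal
endomorphisms of $V\otimes F$. Let $H_x$ be its identity component, and
set $H=\prod H_x$. If $\nu$ is nonresonant, then $H_x$ is the connected
automorphism group of $a_x(\nu)$, as the two groups have the same Lie
algebra.

This setup imposes no restriction on the formal bundles. Indeed, a torus
of automorphisms gives a split torus over $F$, so it becomes constant
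after a gauge change. If one takes the maximal central torus of the
connected automorphism group, then $0$ is nonresonant.

\begin{exam}\label{strata}
Suppose that the formal bundle at $x$ contains an $S$-regular stratum of
positive depth. By \cite[Theorem 5.1]{BS}, we may take $a_x\in\fs$ with
$\fs$ graded compatible with a point of the standard apartment. Let
$A_x$ be the torus with Lie algebra $\fs(0)$. Then $\nu_x$ changes the
degree zero part of the formal type. Since the leading term is regular
semisimple, there are no resonance forms at $x$, and $H_x=A_x$. For a
regular stratum of depth zero, we take $a_x=0$ and let $A_x$ be a
maximal torus. Again $H_x=A_x$, and $\nu_x$ is nonresonant if no root
takes an integer value on it.
\end{exam}

We will need finite determinacy with a bound that does not depend on the
exponent.

\begin{lem}\label{determ}
There are integers $c$ and $N_0$ with the following property. Let $R$ be
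a $\C$-algebra, and suppose that all resonance forms are invertible at
$\nu\in\fa\otimes R$. If $N\ge N_0$ and
$a'\in a_x(\nu)+z^N\fg\otimes R[[z]]$, then there is a unique
$u\in G(R[[z]])$ with $u\equiv1\pmod{z^{N-c}}$ and
$u\cdot a'=a_x(\nu)$.
\end{lem}

\begin{proof}
Split each $(\fg_\lambda(F),\partial_0)$ into its regular and purely
irregular parts. On the latter, $\partial_0$ is bijective, and there are
constants $\epsilon>0$ and $c'$ such that $\partial_0^{-j}$ raises
valuations by at least $\epsilon j-c'$. Hence,
$\sum_j(-\lambda(\nu_x))^j\partial_0^{-j-1}$ is an inverse of
$\partial_\nu$. The regular part has a basis in which
$\partial_0=\tau+\Theta$ with $\Theta$ constant. Here, $\partial_\nu$
acts on the coefficient of $z^k$ by $k+\Theta+\lambda(\nu_x)$. This is
invertible for all $k$ if $\lambda\ne0$ and for large $k$ if
$\lambda=0$. We thus obtain $c$ and $N_0$, independent of $R$ and $\nu$,
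such that for $k\ge N_0$ the restriction of $\partial_\nu$ to
$z^{k-c}\fg\otimes R[[z]]$ is injective and its image contains
$z^k\fg\otimes R[[z]]$.

Let $p\geq0$ bound the order of the pole of $a_x$, and assume that
$N_0>2c+p$. If $a'-a_x(\nu)$ vanishes to order $k\ge N_0$, write it as
$\partial_\nu y$ with $y$ vanishing to order $k-c$. Then
$\exp(y)\cdot a'-a_x(\nu)$ vanishes to order $2(k-c)-p>k$. Iterating, we
obtain $u$. If $u$ fixes $a_x(\nu)$, then $\partial_\nu\log u=0$, and
this gives uniqueness.
\end{proof}

\subsection{Flat $G$-bundles on curves}

Every $G$-bundle on $U$ is trivial, and the same is true for families
after an \'etale base change~\cite{DS}. A flat $G$-bundle on $U$ is
therefore an operator $\n=d+\omega$ with
$\omega\in\fg\otimes\Omega^1(U)$. We say that $\n$ has \emph{type $\nu$}
if there are $\phi_x\in G(F)$ with $\phi_x\cdot\omega=a_x(\nu)\ddz$ for
all $x$, and we call $\phi=(\phi_x)$ a \emph{framing}. The group $H$
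acts on framings by $\phi\mapsto h\phi$. By \eqref{shift}, $z^{-n}\phi$
is a framing of type $\nu+n$. A framing extends the trivial bundle on
$U$ to a $G$-bundle $E$ on $X$.

A \emph{horizontal parabolic} is a subbundle $\fp\subset\fg\otimes\cO_U$
of parabolic subalgebras which is preserved by $\n$. This is the same as
a flat reduction to a parabolic subgroup. We write $\fn=\fp^\perp$ and
$\fl=\fp/\fn$. If there is no proper horizontal parabolic, $\n$ is
\emph{irreducible}. In this case, its automorphism group is finite.

For a flat vector bundle $W$ on $U$, let $H^1_{!*}(W)$ be the space of
de Rham classes in $H^1(U,W)$ that become exact on each formal punctured
disk. If $W$ has a horizontal nondegenerate symmetric form, then
Poincar\'e duality gives a symplectic form on this space, namely
\begin{equation}\label{symp}
(\beta,\beta')=\sum_x\Res_x\langle u_x,\beta'\rangle,
\qquad\text{where $\beta=\n u_x$ at $x$.}
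\end{equation}
Let $\Irr_x$ be the irregularity of $(\fg(F),\partial_\nu)$, which is
independent of $\nu$, and set
\begin{equation*}
\mathbf{d}=-\chi(U)\dim G+\sum_x(\Irr_x-\dim H_x).
\end{equation*}
If $\n$ has nonresonant type and finite automorphism group, the
Euler--Poincar\'e formula shows that $\dim H^1_{!*}(\ad\n)=\mathbf{d}$.
We call $\n$ \emph{rigid} if it is irreducible and
$H^1_{!*}(\ad\n)=0$.

\subsection{Stokes data}\label{sec:stokes}

Apply the reduction theory of \cite{BV} to $a_x$ in the group $M_x$.
This gives a root $t=z^{1/e}$, an element $k_x\in M_x(\C((t)))$, a
polynomial $Q$ in $t^{-1}$ without constant term and with coefficients
in a Cartan subalgebra of $\Lie(M_x)$, and an element
$\Theta\in\Lie(M_x)$ commuting with $Q$, such that
$k_x^{-1}z^{\Theta}e^Q$ is a formal horizontal section for $a_x$. A
framed flat $G$-bundle of type $\nu$ then has the formal solution
\begin{equation*}
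\hat Y=\phi_x^{-1}k_x^{-1}Y_0,\qquad Y_0=z^{\Theta-\nu_x}e^{Q}.
\end{equation*}
Its formal monodromy is $m_xq_x$, where $m_x\in M_x$ is fixed and
$q=e^{-2\pi i\nu}\in A$. Multisummation of $\hat Y$ gives a canonical
solution on each sector between consecutive singular directions. The
Stokes matrices compare adjacent canonical solutions, and the connection
matrices compare canonical solutions along paths in $U$.

Let $\cR$ be the affine variety of Stokes representations \cite{Boa,BY1}
with these irregular classes whose formal monodromy is of the form
$(m_xq_x)$ for some $q\in A$. Its coordinate ring is generated by the
functions on $A$ and the entries of the Stokes and connection matrices.
The group $H$ acts on $\cR$ by change of framing and preserves the
fibers of $\cR\to A$. We write $\St(\n,\phi)\in\cR$ for the Stokes data
of a framed bundle. Since $\hat Y$ does not change when $(\phi,\nu)$ is
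replaced by $(z^{-n}\phi,\nu+n)$, we have
\begin{equation}\label{period}
\St(\n,z^{-n}\phi)=\St(\n,\phi)\qquad(n\in\Lambda).
\end{equation}
We will use the following known facts.

\begin{thm}[\cite{Boa,BY1,BY2,HJ}]\label{RH}\mbox{}
\begin{enumerate}
\item The map $\St$ is an $H$-equivariant bijection from the isomorphism
classes of framed flat $G$-bundles of type $\nu$ to the fiber of $\cR$
over $e^{-2\pi i\nu}$.
\item The irreducible flat $G$-bundles correspond to a Zariski open
subset $\cR^{\mathrm{irr}}$ on which $H$ acts with finite stabilizers.
The nonempty fibers of $\cR^{\mathrm{irr}}\to A$ have dimension
$\mathbf{d}+\dim H$.
\end{enumerate}
\end{thm}

For the last assertion, recall from \cite{BY1} that the space of all
Stokes representations is smooth of dimension
$\mathbf{d}+\dim H+\sum_x\dim Z_G(Q)$. The formal monodromy is a moment
map, so it is a submersion at points with finite stabilizer.

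\section{Families and parabolic reductions}\label{sec:fam}

In this section, we deform a flat $G$-bundle over a Zariski open set of
exponents, and we study the horizontal parabolics of the members of such
a family.

\subsection{Versal families}

Fix an integer $N\ge N_0$. Twice below, we will require $N$ to exceed a
bound that depends only on the $a_x$ and the $k_x$.

\begin{defn}
A \emph{family} consists of a smooth irreducible affine variety $B$, a
morphism $\pi:B\to\fa$, a form
$\omega\in\fg\otimes\Omega^1(U)\otimes\cO(B)$, and elements
$g_x\in G(\cO(B)((z)))$ such that
$g_x\cdot\omega\equiv a_x(\pi)\ddz$ modulo $z^N\ddz$.
\end{defn}

We write $\n_b=d+\omega_b$, and we call $b$ nonresonant if $\pi(b)$ is.
The $g_x$ define a $G$-bundle $E$ on $X\times B$. Lemma~\ref{determ}
gives a framing $\phi_x=u_xg_x$ whose coefficients lie in the ring
obtained from $\cO(B)$ by inverting the resonance forms. Thus, for
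nonresonant $b$, the bundle $\n_b$ has a framing $\phi_b$ of type
$\pi(b)$, and the corresponding extension to $X$ is $E_b$. We abbreviate
$\St(\n_b,\phi_b)$ to $\St(b)$.

\begin{prop}\label{versal}
Let $\n_0$ be a flat $G$-bundle of nonresonant type with finite
automorphism group. Then $\n_0$ belongs to a family in which $\pi$ is
smooth and which has the following properties at every nonresonant $b$:
\begin{enumerate}
\item $\n_b$ has finite automorphism group; and
\item the derivative of $\omega$ maps the tangent space of the fiber of
$\pi$ at $b$ onto $H^1_{!*}(\ad\n_b)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p\ge0$ bound the orders of the poles of the $a_x$. Gauge
transformations congruent to $1$ modulo $z^{N+p}$ preserve the coset
$a_x(\nu)+z^N\fg[[z]]$. Let $\cM$ be the stack that classifies an
exponent $\nu$, a $G$-bundle $E$ on $X$ trivialized over $(N+p)\Sigma$,
and a connection on $E|_U$ whose matrix at each $x$ lies in this coset.
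It is algebraic and locally of finite type. The deformations of a point
relative to $\fa$ are governed by the complex
\begin{equation*}
\n:\ad E(-(N+p)\Sigma)\longrightarrow\ad E\otimes\Omega^1_X((1-N)\Sigma).
\end{equation*}
By Serre duality, its second hypercohomology is dual to the space of
horizontal sections of $\ad E((N-1)\Sigma)$. The locus $\cM^\circ$ where
this space vanishes is therefore open and smooth over $\fa$.

We take $N-1$ at least as large as the orders of the poles of the
elements of $\Lie(H_x)$. Then a point with nonresonant exponent lies in
$\cM^\circ$ if and only if $\ad\n$ has no nonzero horizontal section on
$U$. In particular, a framing of $\n_0$ gives a point of $\cM^\circ$.
Choose a smooth chart $B\to\cM^\circ$ at this point such that $E$ is
trivial on $U\times B$. This is a family which satisfies the first
property.

A tangent vector to the fiber gives a deformation
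$\omega_b+\epsilon\beta$ together with a deformation of $\phi_b$, so
$\beta$ is exact at each $x$. Conversely, if $\beta=\n u_x$ at each $x$,
then $\phi_{b,x}\exp(\epsilon u_x)$ is a framing of
$\omega_b+\epsilon\beta$. This defines a tangent vector to the fiber of
$\cM^\circ$, and it lifts to $B$ by smoothness.
\end{proof}

\subsection{Weights of horizontal parabolics}

Let $(\n,\phi)$ be a framed bundle of nonresonant type $\nu$, and let
$\fp$ be a horizontal parabolic. The framing identifies its completion
at $x$ with a parabolic subalgebra $\fp_x\subset\fg(F)$ which is
preserved by $\partial_\nu$. We write $\deg\fn$ for the degree of the
subbundle of $\ad E$ that extends $\fn$.

\begin{lem}\label{fuchs}
We have $\fa_x\subset\fp_x$, so the formula
\begin{equation*}
\wt(\fp)(\xi)=\sum_x\tr(\ad\xi_x|\fn_x)
\end{equation*}
defines a linear form on $\fa$. There is a finite set $\Psi$ of linear
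forms which are integral on $\Lambda$ and a finite set $\cC\subset\C$,
both independent of $\nu$, $\n$, $\phi$, and $\fp$, such that
\begin{equation*}
\wt(\fp)\in\Psi\qquad\text{and}\qquad\deg\fn+\wt(\fp)(\nu)\in\cC .
\end{equation*}
\end{lem}

\begin{proof}
An element $y\in\fa_x$ is horizontal, so
$\langle y,\cdot\rangle:\fn_x\to F$ is a map of differential modules. It
vanishes on $\fn_x\cap\fg_0(F)$, whose elements are nilpotent and
commute with $y$. The quotient of $\fn_x$ by this submodule embeds in
$\bigoplus_{\lambda\ne0}\fg_\lambda(F)$, which has no trivial
subquotient. Hence, $y\in\fn_x^\perp=\fp_x$.

It follows that $\fn_x$ is the sum of its intersections with the weight
spaces. This leaves finitely many possibilities for $\wt(\fp)$, and it
shows that $\fn_x$ is preserved by $\partial_0$. Choose a generator of
the intersection of the line $\det\fn_x$ with $\bigwedge\fg[[z]]$. The
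residue of $\partial_\nu$ on this generator is $\tr(\ad\nu_x|\fn_x)$
plus the residue of $\partial_0$. The latter takes only finitely many
values. Indeed, the rank one submodules of the fixed differential module
$(\bigwedge\fg(F),\partial_0)$ fall into finitely many isomorphism
classes. The maps from a given rank one module to $\bigwedge\fg(F)$ form
a finite-dimensional vector space over $\C$, on which the valuation
takes finitely many values. Since $-\deg\fn$ is the sum of the residues,
the lemma follows.
\end{proof}

\begin{cor}\label{bound}
For any family, there is a constant $C$ and a Zariski closed subset
$B_{\mathrm{red}}\subset B$ such that $\n_b$ is reducible for
$b\in B_{\mathrm{red}}$ and the following holds. If $b$ is nonresonant
and $\fp$ is a proper horizontal parabolic of $\n_b$, then
\begin{enumerate}
\item $\re\wt(\fp)(\pi(b))\ge-C$; and
\item $\wt(\fp)\ne0$ unless $b\in B_{\mathrm{red}}$.
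\end{enumerate}
\end{cor}

\begin{proof}
The degrees of the subbundles of the $\ad E_b$ are bounded above, which
gives the first statement. Let $B_{\mathrm{red}}$ be the set of $b$ for
which $\n_b$ has a proper horizontal parabolic with
$\deg\fn\ge\min\re\cC$. It is constructible because only finitely many
degrees occur. It is stable under specialization because flag varieties
are proper and the degree of a subsheaf does not decrease under
saturation.
\end{proof}

\section{The Deligne--Simpson problem}\label{sec:DS}

The Deligne--Simpson problem asks for an irreducible flat $G$-bundle of
a given type. Following Kostov~\cite{Kos}, we speak of the \emph{weak}
problem if we only require the automorphism group to be finite.

\begin{thm}\label{DSthm}
Suppose that there is a flat $G$-bundle $\n_0$ of some nonresonant type
with finite automorphism group, and let $\nu$ be any nonresonant
exponent.
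\begin{enumerate}
\item\label{DS1} There is a flat $G$-bundle of type $\nu$ with finite
automorphism group.
\item\label{DS2} If there is no irreducible flat $G$-bundle of type
$\nu$, then some flat $G$-bundle of type $\nu$ has a proper horizontal
parabolic $\fp$ such that the induced flat bundle for the Levi quotient
is irreducible and
\begin{equation*}
\dim H^1_{!*}(\fl)\ge\mathbf{d}.
\end{equation*}
\item\label{DS3} If $\n_0$ is irreducible, then one can take
$\wt(\fp)\ne0$ in part~\eqref{DS2}. In particular, there is an
irreducible flat $G$-bundle of type $\nu$ unless $\psi(\nu)\in\cC+\Z$
for some nonzero $\psi\in\Psi$.
\end{enumerate}
\end{thm}

\begin{rmk}
If $L$ is the Levi quotient, then
\begin{equation*}
\dim H^1_{!*}(\fl)=2\dim Z(L)-\chi(U)\dim L
+\sum_x\bigl(\Irr(\fl_x)-\dim H^0(\fl_x)\bigr).
\end{equation*}
The inequality in part~\eqref{DS2} thus involves only formal data. For
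tame connections of type $A$ on $\P^1$, it is the inequality
$\sum p(\beta_i)\ge p(\alpha)$ excluded in \cite{CBS}.
\end{rmk}

We will prove the inequality by comparing symplectic forms. The
following lemma is the local part of this comparison. We write $\n$ for
the formal connection $\partial_\nu\ddz$, and a bar denotes the
projection from $\fp$ to $\fl$.

\begin{lem}\label{isotropy}
Let $(\fp_t)$ be an algebraic family of horizontal parabolic subalgebras
of $(\fg(F),\partial_\nu)$ over a smooth variety, and let $\fp$ be a
general member. Suppose that $u,u'\in\fg(F)$ represent the derivatives
of the family along two tangent vectors, viewed as elements of
$\fg(F)/\fp$. Then $\n u$ and $\n u'$ take values in $\fp$, and there is
$v\in\fl$ such that
\begin{equation*}
\overline{\n u}=\n v\qquad\text{and}\qquad
\Res\langle u,\n u'\rangle=\Res\langle v,\overline{\n u'}\rangle .
\end{equation*}
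\end{lem}

\begin{proof}
Since each $\fp_t$ is horizontal, $u$ and $u'$ are horizontal modulo
$\fp$. The remaining assertions do not depend on the representatives.
Indeed, if we add $y\in\fp$ to $u$, we can add $\bar y$ to $v$. If we
add $y$ to $u'$, both residues change by
$-\Res\langle\overline{\n u},\bar y\rangle$. It is therefore enough to
find representatives for which $\n u$ takes values in $\fn$ and
$\Res\langle u,\n u'\rangle=0$.

Let $\fc\subset\fg(F)$ be the generalized kernel of $\partial_\nu$. It
is a reductive Lie algebra over $\C$, isomorphic to the centralizer in
$\fg$ of $Q$ and the semisimple part of the formal monodromy, and
$\partial_\nu$ acts on it as $\ad\epsilon$ for a nilpotent
$\epsilon\in\fc$. The orthogonal complement of $\fc\otimes F$ is a
complementary submodule with no trivial subquotient. Every submodule of
$\fg(F)$ is the sum of its intersections with these two summands, and
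the first intersection is spanned by elements of $\fc$. It follows that
we may take $u,u'\in\fc$.

Set $\fq=\fp\cap\fc$. Its orthogonal in $\fc$ is
$\fq^\perp=\fn\cap\fc$. This is a subalgebra of nilpotent elements, so
it lies in the nilradical of a Borel subalgebra of $\fc$. Hence, $\fq$
is parabolic. It is normalized by $\epsilon$, so it contains $\epsilon$.
Near a general point, we can write $\fp_t\cap\fc=\Ad(c_t)\fq$, where
$c_t$ is a holomorphic map to the adjoint group of $\fc$ that equals $1$
at this point. The images of the elements $\Ad(c_t^{-1})\epsilon$ in
$\fq/\fq^\perp$ are nilpotent. There are finitely many nilpotent orbits
and the point is general, so these images lie in a single orbit. After
multiplying $c_t$ by elements of the parabolic subgroup, we may assume
that
\begin{equation*}
\Ad(c_t^{-1})\epsilon\in\epsilon+\fq^\perp .
\end{equation*}
Take $u$ and $u'$ to be the derivatives of $c_t$. Then
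$\partial_\nu u=[\epsilon,u]\in\fn$. Moreover,
$\Res\langle u,\n u'\rangle=\langle u,[\epsilon,u']\rangle$ is, up to
sign, the Kirillov--Kostant form evaluated on two tangent vectors to the
map $t\mapsto\Ad(c_t^{-1})\epsilon$. The image of this map lies in the
intersection of a nilpotent orbit with the nilradical of a Borel
subalgebra. Such an intersection is isotropic \cite[Theorem 3.3.7]{CG},
so the residue vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DSthm}]
Take the family given by Proposition~\ref{versal}. If $\n_0$ is
irreducible, shrink $B$ so that $B_{\mathrm{red}}$ is empty. The set
$\pi(B)$ is Zariski open and nonempty, so it meets $\nu+\Lambda$. By
\eqref{shift}, we may assume that $\nu\in\pi(B)$. This proves
part~\eqref{DS1}.

Let $Z$ be a component of $\pi^{-1}(\nu)$, and suppose that all of its
members are reducible. For a standard parabolic subgroup $P$, the pairs
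consisting of $b\in Z$ and a flat reduction of $\n_b$ to $P$ form a
countable union of $Z$-schemes of finite type. For some proper $P$, one
of these schemes dominates $Z$. Choose a minimal such $P$. There is then
an \'etale map $Z'\to Z$ over which we have a family of flat reductions
to $P$. Let $b$ be a very general point of $Z'$, with horizontal
parabolic $\fp$. The induced flat bundle for the Levi quotient is
irreducible, since $\n_b$ has no flat reduction to a smaller parabolic
subgroup.

Since $U$ is affine, a first order deformation of a $P$-bundle on $U$ is
trivial. A tangent vector at $b$ is therefore represented by a form
$\beta$ with values in $\fp$. Differentiating the framing at $x$, we
obtain $u_x\in\fg(F)$ such that $\beta=\n u_x$ and $u_x$ represents the
derivative of $\fp_x$. Lemma~\ref{isotropy} shows that $\bar\beta$
defines a class in $H^1_{!*}(\fl)$ and that
$(\beta,\beta')=(\bar\beta,\bar\beta')$ for the forms \eqref{symp}. The
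left side is a form of rank $\mathbf{d}$ on the tangent space by
Proposition~\ref{versal}. Hence, $\dim H^1_{!*}(\fl)\ge\mathbf{d}$,
which proves part~\eqref{DS2}. Part~\eqref{DS3} follows from
Corollary~\ref{bound} and Lemma~\ref{fuchs}.
\end{proof}

\begin{cor}
Suppose that one of the formal bundles $a_x$ is irreducible. Then the
Deligne--Simpson problem is solvable either for all nonresonant
exponents or for none.
\end{cor}

\begin{proof}
The torus $A_x$ is trivial, so every flat $G$-bundle of every type $\nu$
is irreducible. Now apply part~\eqref{DS1}.
\end{proof}

\section{Contiguity relations}\label{sec:contig}

For the rest of the paper, $\n_0$ is a rigid flat $G$-bundle of
nonresonant type, so that $\mathbf{d}=0$. We fix a family $B$ which
contains $\n_0$ and for which $\pi:B\to\fa$ is \'etale. One is obtained
by restricting the family in Proposition~\ref{versal} to a subvariety
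transverse to the fiber. Note that $B_{\mathrm{red}}\ne B$. For
$n\in\Lambda$, let
\begin{equation*}
B_n=\{(b,b')\in B\times B\mid\pi(b')=\pi(b)+n\}.
\end{equation*}
This variety is \'etale over $B$.

\subsection{The contiguity cocycle}

Let $\Lambda'\subset\Lambda$ be a sublattice of finite index. We call a
list of affine functions $\ell_1,\dots,\ell_k$ on $\fa$ \emph{reduced}
if their linear parts $\ell_i^0$ map $\Lambda'$ onto $\Z$ and no
hyperplane is contained in two of the sets $\ell_i^{-1}(\Z)$. The
Ore--Sato theorem \cite[Appendix]{SSM}, \cite[Section 1.1]{LS} states
that every $1$-cocycle of $\Lambda'$ with values in $\C(\fa)^\times$ has
the form $n\mapsto\Upsilon(\nu+n)/\Upsilon(\nu)$, where
\begin{equation*}
\Upsilon(\nu)=r(\nu)e^{\kappa(\nu)}\prod_i\Gamma(\ell_i(\nu))^{m_i}
\end{equation*}
with $r$ rational, $\kappa$ linear, and $m_i\in\Z$. By the functional
equations of the Gamma function, the list $(\ell_i)$ may be assumed to
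be reduced.

\begin{thm}\label{contig}
There are subgroups of finite index $\Lambda'\subset\Lambda$ and
$\cX\subset X^*(H)$, a reduced list $\ell_1,\dots,\ell_k$, nonzero
homomorphisms $m_i:\cX\to\Z$, and homomorphisms
$\eta\mapsto\kappa_\eta\in\fa^*$ and
$\eta\mapsto\rho_\eta\in\C(B)^\times$ on $\cX$ with the following
property. Set
\begin{equation*}
\Gamma_\eta(\nu)=e^{\kappa_\eta(\nu)}
\prod_{i=1}^k\Gamma(\ell_i(\nu))^{m_i(\eta)}.
\end{equation*}
If $n\in\Lambda'$ and $(b,b')$ is a geometric generic point of $B_n$,
then there is a gauge transformation $g$ on $U$ and an element $h\in H$
such that
\begin{equation}\label{gh}
g\cdot\omega_b=\omega_{b'},\qquad\phi_{b'}\,g=h\,z^{-n}\phi_b .
\end{equation}
Moreover, if $\nu=\pi(b)$ and $\eta\in\cX$, then
\begin{equation}\label{cocycle}
\eta(h)=\frac{\rho_\eta(b')}{\rho_\eta(b)}\cdot
\frac{\Gamma_\eta(\nu+n)}{\Gamma_\eta(\nu)} .
\end{equation}
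\end{thm}

\begin{proof}
Let $K=\C(\fa)$, and let $\bK$ be an algebraic closure of $\C(B)$. We
write $\nu\in\fa\otimes K$ for the generic exponent, which is
nonresonant. The generic member of the family is a framed flat
$G$-bundle $\mathbf{p}$ of type $\nu$ over $\C(B)$. It is irreducible
over $\bK$. Otherwise, all members in a dense open subset of $B$ would
be reducible, whereas Lemma~\ref{fuchs} and Corollary~\ref{bound} show
that a very general member is irreducible.

Let $Y$ be the set of $H(\bK)$-orbits of isomorphism classes of
irreducible framed bundles of type $\nu$ over $\bK$. The field $\bK$ is
abstractly isomorphic to $\C$, so Theorem~\ref{RH} applies over it.
Since $\mathbf{d}=0$, the set $Y$ is finite.

Let $\Delta$ be the group of automorphisms $\sigma$ of $\bK$ over $\C$
such that $\sigma(\nu)=\nu+n_\sigma$ for some $n_\sigma\in\Lambda$. It
is an extension of $\Lambda$ by $\Gal(\bK/K)$. It acts on framed bundles
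of type $\nu$ by
\begin{equation*}
\sigma*(\omega,\phi)=(\sigma(\omega),z^{n_\sigma}\sigma(\phi)).
\end{equation*}
Since $H$ commutes with $z^n$, this action is semilinear for $H(\bK)$,
so $\Delta$ acts on $Y$.

We claim that $\Gal(\bK/K)$ acts trivially on the $\Delta$-orbit of the
class of $\mathbf{p}$. The orbit is finite, and each of its points is
represented over a finite extension of $K$. The kernel of the action is
therefore open, and it is normal in $\Delta$. Its fixed field $K_1$ is a
finite extension of $K$ which is preserved by $\Delta$. Hence, the
branch locus of the normalization of $\fa$ in $K_1$ is a proper closed
subset of $\fa$ that is invariant under $\Lambda$. It must be empty. As
$\fa$ is simply connected, $K_1=K$, and the claim follows.

The stabilizer $\Delta'$ of the class of $\mathbf{p}$ is thus the
preimage of a sublattice $\Lambda'$ of finite index. For
$\sigma\in\Delta'$, choose $h_\sigma\in H(\bK)$ with
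$\sigma*\mathbf{p}\cong h_\sigma\mathbf{p}$. It is unique modulo the
finite stabilizer of $\mathbf{p}$. Let $\cX$ be the group of characters
of $H$ that are trivial on this stabilizer. For $\eta\in\cX$, the
function $c_\sigma=\eta(h_\sigma)$ is well defined and satisfies
$c_{\sigma\sigma'}=c_\sigma\sigma(c_{\sigma'})$. It is trivial on
$\Gal(\bK/\C(B))$. By Hilbert's Theorem 90, there is
$\rho\in\C(B)^\times$ such that $c_\sigma=\sigma(\rho)/\rho$ on
$\Gal(\bK/K)$. The cocycle $c_\sigma\rho/\sigma(\rho)$ is then inflated
from a cocycle of $\Lambda'$ with values in $K^\times$. Apply the
Ore--Sato theorem and absorb the rational factor into $\rho$. We obtain
\begin{equation*}
\eta(h_\sigma)=\frac{\sigma(\rho_\eta)}{\rho_\eta}\cdot
\frac{\Gamma_\eta(\nu+n_\sigma)}{\Gamma_\eta(\nu)}.
\end{equation*}
We make these choices for a basis of $\cX$, using a common reduced list,
and extend them multiplicatively. We discard any $\ell_i$ with $m_i=0$.

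Finally, a geometric generic point of $B_n$ may be represented by the
inclusion $\C(B)\subset\bK$ together with the restriction to $\C(B)$ of
some $\sigma\in\Delta$ with $n_\sigma=n$. The isomorphism
$\sigma*\mathbf{p}\cong h_\sigma\mathbf{p}$ then gives \eqref{gh} with
$h=h_\sigma$.
\end{proof}

\subsection{The irreducibility criterion}

We now specialize the contiguity relations. For $\xi\in\Lambda$, define
a character of $H$ by
\begin{equation*}
\eta_\xi(h)=\prod_x\prod_\lambda
\det\bigl(\Ad h_x|\fg_\lambda(F)\bigr)^{\lambda(\xi_x)} .
\end{equation*}
The determinants are constants because $h_x$ is horizontal.

Let $n\in\Lambda'$, and let $(b,b')$ be a closed point of $B_n$ with $b$
nonresonant. By an \emph{arc} through $(b,b')$, we mean a $\C[[s]]$-point
of $B_n$ that specializes to $(b,b')$ and whose image is Zariski dense
in a component. There is an arc with any prescribed finite jet. After
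replacing $s$ by a root, we may assume that the elements $g$ and $h$ of
Theorem~\ref{contig} are defined over $\C((s))$. We write $\val$ for the
$s$-adic valuation.

\begin{lem}\label{spec}
For any arc through $(b,b')$, one of the following statements holds.
\begin{enumerate}
\item[(a)] We have $\val\eta(h)=0$ for all $\eta\in X^*(H)$, and there
is an isomorphism $\n_b\cong\n_{b'}$ that preserves the weights of
horizontal parabolics.
\item[(b)] There are proper horizontal parabolics $\fp_1,\dots,\fp_l$ of
$\n_b$, with $l\ge1$, and positive rational numbers $c_j$ such that
\begin{equation*}
\val\eta_\xi(h)=\sum_jc_j\wt(\fp_j)(\xi)\qquad
\text{for all $\xi\in\Lambda$.}
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
Write $O=\C[[s]]$, and let $(\omega,\phi)$ and $(\omega',\phi')$ be the
two pullbacks of the family along the arc. Since $b$ is nonresonant,
$\phi_x$ and $\phi'_x$ lie in $G(O((z)))$. Let $\cO$ and $\cO_x$ be the
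localizations of $\cO(U)\otimes O$ and $O((z))$ at the prime ideal
$(s)$. They are discrete valuation rings with uniformizer $s$, and their
residue fields are $\C(X)$ and $F$.

Suppose first that $g\in G(\cO)$. Then $g\in G(\cO(U)\otimes O)$, and
\eqref{gh} shows that $h_x\in G(O((z)))$. Hence, $h\in H(O)$. Setting
$s=0$, we obtain an isomorphism $\n_b\cong\n_{b'}$. It is given at $x$
by an element of $M_x(F)$, which centralizes $\fa_x$. Thus, (a) holds.

Now suppose that $g\notin G(\cO)$. Let $\Fil^j$ be the image in
$\fg\otimes\C(X)$ of
\begin{equation*}
\{y\in\fg\otimes\cO\mid\Ad(g)y\in s^j\fg\otimes\cO\}.
\end{equation*}
This filtration is preserved by $\n_b$, since $\omega$ and $\omega'$ are
integral and $\Ad(g)$ intertwines the two connections. Use the Cartan
decomposition over the completion of $\cO$ to write $g=g_1s^\gamma g_2$,
where $\gamma$ is a nonzero dominant cocharacter. Then $\Fil$ is
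conjugate under the reduction of $g_2$ to the filtration defined by
$\gamma$. In particular, $\fp=\Fil^0$ is a proper horizontal parabolic.

The linear form $y\mapsto\sum_jj\tr(\ad y|\gr^j)$ on $\fp$ corresponds
to pairing with $\gamma$ under the Killing form. Expand $\gamma$ in
fundamental coweights. Each of these is dual to a positive multiple of
the sum of the roots in the nilradical of a maximal parabolic. We
conclude that
\begin{equation}\label{dominant}
\sum_jj\tr(\ad y|\gr^j)=\sum_{j=1}^lc_j\tr(\ad y|\fn_j),
\end{equation}
where the $\fp_j$ are the maximal parabolics containing $\fp$ and the
$c_j$ are positive. The $\fp_j$ are horizontal.

The elements $\phi_x$, $\phi'_x$, and $z^{n_x}$ lie in $G(\cO_x)$. By
\eqref{gh}, the framing therefore carries $\Fil$ to the filtration of
$\fg(F)$ defined in the same way by $h_x$ over $\cO_x$. Since $h_x$
preserves each weight space, this filtration is graded by the weights
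$\lambda$. The theory of elementary divisors gives
\begin{equation*}
\val\det(\Ad h_x|\fg_\lambda)=\sum_jj\dim\gr^j_\lambda .
\end{equation*}
Multiply by $\lambda(\xi_x)$, sum over $\lambda$ and $x$, and apply
\eqref{dominant} with $y=\xi_x$. This gives (b).
\end{proof}

We extend each $m_i$ to a homomorphism $X^*(H)\to\Q$.

\begin{thm}\label{irrthm}
Let $b\in B$ be nonresonant, and set $\nu=\pi(b)$.
\begin{enumerate}
\item\label{irr1} The flat $G$-bundle $\n_b$ is irreducible if and only
if $\ell_i(\nu)\notin\Z$ for all $i$.
\item\label{irr2} If $\n_b$ is irreducible, then $\n_{b'}\cong\n_b$
whenever $\pi(b')\in\nu+\Lambda'$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~\eqref{irr2} follows from Lemma~\ref{spec}, since (b) cannot hold
for an irreducible bundle. In particular, the members of the family over
$\nu+\Lambda'$ are either all irreducible or all reducible. Let
$B^\circ$ be the dense open subset of $B\setminus B_{\mathrm{red}}$ on
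which all the $\rho_\eta$ are units.

Suppose that $\ell_i(\nu)\in\Z$, and choose $\eta\in\cX$ with
$m_i(\eta)\ne0$. The points of a lattice in a half-space are Zariski
dense. We can therefore find $b_1,b_2\in B^\circ$ whose exponents
$\nu_1,\nu_2$ lie in $\nu+\Lambda'$ and satisfy
$\ell_i(\nu_1)\le0<\ell_i(\nu_2)$. For $n=\nu_2-\nu_1$, the second
factor in \eqref{cocycle} is a constant times a product of powers of
affine functions. Since the list is reduced, the hyperplane
$\ell_i=\ell_i(\nu_1)$ occurs in its divisor with multiplicity
$m_i(\eta)$. Choose an arc through $(b_1,b_2)$ which has high contact
with this hyperplane and is transverse to the other hyperplanes of the
divisor. Then $\val\eta(h)\ne0$. By Lemma~\ref{spec}, $\n_{b_1}$ is
reducible, and so is $\n_b$.

Conversely, suppose that no $\ell_i(\nu)$ is an integer and that $\n_b$
is reducible. Choose $\xi\in\Lambda'$ such that both $\nu+\xi$ and
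$\nu-\xi$ lie in $\pi(B^\circ)$ and
\begin{equation*}
|\psi(\xi)|>C+|\psi(\nu)|\qquad\text{for all nonzero $\psi\in\Psi$.}
\end{equation*}
This is possible because the lattice points that fail these conditions
lie in a proper Zariski closed subset. Let $b^\pm\in B^\circ$ lie over
$\nu\pm\xi$. Both $\n_{b^+}$ and $\n_{b^-}$ are reducible. By
Corollary~\ref{bound}, every proper horizontal parabolic of $\n_{b^+}$
satisfies $\wt(\fp)(\xi)>0$, and every one of $\n_{b^-}$ satisfies
$\wt(\fp)(\xi)<0$. Statement (a) therefore fails for any arc through
$(b^+,b^-)$, and (b) gives $\val\eta_\xi(h)>0$. However, a power of
$\eta_\xi$ lies in $\cX$, and the right side of \eqref{cocycle} is a
unit at $(b^+,b^-)$. This is a contradiction.
\end{proof}

The same argument determines the direction of $m_i$ on the characters
$\eta_\xi$.

\begin{prop}\label{mult}
If $\ell_i=0$ is not a resonance hyperplane, then there is a positive
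rational number $\mu_i$ such that $m_i(\eta_\xi)=-\mu_i\ell_i^0(\xi)$
for all $\xi\in\Lambda$.
\end{prop}

\begin{proof}
Let $\nu$ be a very general point of the hyperplane. It is nonresonant,
and no other $\ell_j(\nu)$ is an integer. By Lemma~\ref{fuchs}, the
weight of any horizontal parabolic of a member over $\nu+\Lambda'$ is a
rational multiple of $\ell_i^0$. Choose $b_1,b_2\in B^\circ$ as in the
previous proof, with $\ell_i(\nu_1)$ very negative, and take an arc
transverse to the hyperplane. By \eqref{cocycle}, the homomorphism
$\eta\mapsto\val\eta(h)$ is a positive multiple of $m_i$. It is nonzero,
so statement (b) of Lemma~\ref{spec} holds. Corollary~\ref{bound} shows
that each $\wt(\fp_j)$ is a negative multiple of $\ell_i^0$.
\end{proof}

\section{Connection coefficients of rigid flat $G$-bundles}
\label{sec:conn}

We keep the notation of the previous section. The quotient
$\fa/\Lambda'$ is an algebraic torus, and we call its rational functions
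\emph{trigonometric}. Thus, a trigonometric function is a rational
expression in the functions $e^{2\pi i\psi(\nu)}$, where $\psi$ is
integral on $\Lambda'$.

\begin{defn}
A \emph{connection coefficient} of weight $\eta\in X^*(H)$ is a regular
function $f$ on $\cR$ such that $f(hy)=\eta(h)f(y)$ for all $h\in H$ and
$y\in\cR$.
\end{defn}

For example, take a representation of $G$ and divide a Stokes matrix or
a connection matrix into blocks according to the weight spaces of the
tori $A_x$. The determinant of any square block is a connection
coefficient. Blocks of size one give the classical Stokes multipliers
and connection coefficients between local solutions of multiplicity one.
Traces of monodromy are connection coefficients of trivial weight.

\begin{thm}\label{gauss}
Let $f$ be a connection coefficient of weight $\eta$ that does not
vanish identically on the family. Then $\eta\in\cX$, and there is a
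trigonometric function $T_f$ such that
\begin{equation*}
f(\St(b))=\rho_\eta(b)\,T_f(\nu)\,e^{\kappa_\eta(\nu)}
\prod_{i=1}^k\Gamma(\ell_i(\nu))^{m_i(\eta)},\qquad\nu=\pi(b),
\end{equation*}
as meromorphic functions on $B$.
\end{thm}

Before giving the proof, we describe what the theorem says for regular
strata.

\begin{cor}\label{regcor}
Suppose that $\n_0$ is rigid and contains a regular stratum at each
singular point, and choose the $A_x$ as in Example~\ref{strata}. In any
representation of $G$, with weight bases for the $A_x$, every entry of
every Stokes matrix and connection matrix either vanishes on the family
or is given by the formula in Theorem~\ref{gauss}.
\end{cor}

\begin{proof}
Here $H=A$, so each entry is a connection coefficient.
\end{proof}

In this situation, the characters $\eta_\xi$ span $X^*(H)\otimes\Q$.
Proposition~\ref{mult} therefore shows that for each $\ell_i$ that does
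not come from a resonance, a single number $\mu_i$ determines the power
of $\Gamma(\ell_i)$ in all of the entries.

\begin{exam}
Let $G=\SL_2$ and $\Sigma=\{0,1,\infty\}\subset\P^1$, with $a_x=0$ and
residues $\operatorname{diag}(\nu_x,-\nu_x)$. The nonresonant members of
the family are reducible when $\nu_0\pm\nu_1\pm\nu_\infty\in\Z$. Up to
rational and exponential factors, the Wronskian of the local solutions
with exponents $\nu_0$ at $0$ and $\nu_1$ at $1$ is
\begin{equation*}
\frac{\Gamma(2\nu_0)\Gamma(2\nu_1)}
{\Gamma(\nu_0+\nu_1+\nu_\infty)\Gamma(\nu_0+\nu_1-\nu_\infty)}.
\end{equation*}
This is Gauss's formula. The numerator comes from the resonances. The
weight is a positive multiple of $\eta_\xi$ for $\xi=(1,1,0)$, and the
denominator involves the two forms which do not vanish on $\xi$, as
Proposition~\ref{mult} predicts.
\end{exam}

The contiguity relations determine $f\circ\St$ up to a periodic factor.
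To control this factor, we need a bound on the Stokes data in vertical
strips. Embed $B$ as a closed subvariety of an affine space, and let
$\|b\|$ be the norm of $b$ plus $2$. The real part of an exponent is
taken with respect to $\Lambda\otimes\R$.

\begin{lem}\label{growth}
The map $\St$ is holomorphic on the set of nonresonant points of $B$.
Given a regular function $f$ on $\cR$ and a compact set
$\mathcal{K}\subset\Lambda\otimes\R$, there is a nonzero polynomial
$\delta$ on $\fa$ and a constant $c$ such that
\begin{equation*}
|\delta(\nu)f(\St(b))|\le\exp(\|b\|^c)
\end{equation*}
whenever $\nu=\pi(b)$ is nonresonant and $\re\nu\in\mathcal{K}$. In
particular, $f\circ\St$ extends to a meromorphic function on $B$.
\end{lem}

\begin{proof}
We call a quantity \emph{moderate} if it is bounded by a fixed power of
$\|b\|$. We will first construct solutions along rays by Levinson's
method~\cite{Lev}. We will then recover the canonical solutions from
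them algebraically.

Fix $x$, and use the notation of Section~\ref{sec:stokes}. We take $N$
so large that conjugation by $k_x$ carries $z^{N-c}\End(V)[[z]]$ into
$t\End(V)[[t]]$, where $c\geq0$ is the constant in Lemma~\ref{determ}.
Truncate the matrix $k_xg_x$ at a high order in $t$. This gives a
Laurent polynomial $\Phi$ with coefficients in $\End(V)\otimes\cO(B)$
and with $\det\Phi=1+O(t)$. If $Y$ is a solution of $\n_b$, then
\begin{equation*}
\tau(\Phi Y)=(D+W)\Phi Y,\qquad D=\tau Q+\Theta-\nu_x,\qquad W=O(t).
\end{equation*}
Moreover, $\Phi\hat Y=\hat ZY_0$ for a formal power series
$\hat Z=1+O(t)$. The matrix $W$ is a polynomial expression in $\omega$,
$\Phi$, $\tau\Phi$, and $(\det\Phi)^{-1}$. By the maximum principle,
$W/t$ is holomorphic and moderate on a disk whose radius is a fixed
negative power of $\|b\|$.

Fix a ray which is not a Stokes direction for $\End(V)$. Thus, for each
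nonzero eigenvalue $\vartheta$ of $\ad Q$ on $\End(V)$, the leading term
of $\vartheta$ has nonzero real part on the ray. If $t$ and $t'$ lie on
the ray, then $t/t'$ is a positive real number. Consequently,
\begin{equation}\label{power}
\bigl\|\Ad\bigl((t/t')^{e(\Theta-\nu_x)}\bigr)\bigr\|
\le C_1\max(t/t',t'/t)^{c_1},
\end{equation}
where $C_1$ and $c_1$ depend on $\mathcal{K}$ but not on $\im\nu$.
Choose an integer $M>c_1$. Let $Z_0$ be a truncation of $\hat Z$, of
such high order that
\begin{equation*}
W_0=(D+W)Z_0-Z_0D-\tau Z_0=O(t^{M+1}).
\end{equation*}
There is a product $\delta_0$ of resonance forms such that $\delta_0Z_0$
has coefficients in $\cO(B)$. Then $\delta_0W_0/t^{M+1}$ is moderate on
the same disk. The matrix $\Phi^{-1}(Z_0+Z)Y_0$ is a solution of $\n_b$
if and only if
\begin{equation*}
\tau Z=[D,Z]+WZ+W_0 .
\end{equation*}
We solve this equation on the segment $0<|t|\le\epsilon$ of the ray in
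the form $Z=I(WZ+W_0)$, where
\begin{equation*}
I(y)(t)=\int^t\Ad\bigl(Y_0(t)Y_0(t')^{-1}\bigr)y(t')\,\frac{e\,dt'}{t'} .
\end{equation*}
On an eigenspace of $\ad Q$ for which $e^\vartheta$ decays as $t\to0$,
the integral starts at $|t'|=\epsilon$. On the other eigenspaces, it
starts at $0$. If $\epsilon$ is smaller than a fixed constant, then on
the path of integration, $|e^{\vartheta(t)-\vartheta(t')}|$ is at most
$(t/t')^{M+c_1}$ in the first case and at most $1$ in the second. Set
$|y|_M=\sup|t|^{-M}\|y(t)\|$. Using \eqref{power}, we obtain
\begin{equation*}
|I(y)|_M\le C_2\,\epsilon\,|y|_{M+1}
\end{equation*}
with $C_2$ independent of $b$. If $\epsilon$ is a sufficiently large
negative power of $\|b\|$, the map $Z\mapsto I(WZ+W_0)$ is therefore a
contraction. Its fixed point $Z$ has $|\delta_0Z|_M$ moderate. Holding
$\epsilon$ fixed near a given point, we also see that $Z$ is holomorphic
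in $b$.

Let $Y=\Phi^{-1}(Z_0+Z)Y_0$. The canonical solution on the ray has the
form $Yu$ with $u$ constant. Since it is asymptotic to $\hat Y$, we have
$Y_0uY_0^{-1}=1+O(t^M)$. As $M>c_1$, the matrix $u-1$ lies in the sum of
the eigenspaces for which $e^\vartheta$ decays. The matrices with this
property form a unipotent group. In particular, $\det Y=1$, so the
entries of $Y^{-1}$ are polynomials in those of $Y$. At $|t|=\epsilon$,
the matrix $\delta_0Y$ is bounded by the exponential of a moderate
quantity. By Gronwall's inequality, the same is true of its continuation
outward along the ray and then along any fixed path in $U$.

It remains to control $u$. Choose finitely many rays $\theta_j$ around
$x$, none of which is a Stokes or singular direction. We require
consecutive rays to be separated by at most one Stokes direction and by
an angle less than $\pi/2r$, where $r$ is the largest slope of
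$\End(V)$. Let $Y_j$, $u_j$, and $U_j$ be the corresponding solutions,
constants, and unipotent groups, continued beyond a full turn by means
of the formal monodromy $m_xq_x$. Then
\begin{equation*}
J_j:=Y_j^{-1}Y_{j+1}=u_jS_ju_{j+1}^{-1},
\end{equation*}
where $S_j\in U_j\cap U_{j+1}$ is the product of the Stokes matrices
between $\theta_j$ and $\theta_{j+1}$. The same formula defines a
morphism over $A_x$
\begin{equation*}
A_x\times\prod_jU_j\times\prod_d\mathrm{Sto}_d\longrightarrow
A_x\times\prod_jU_jU_{j+1},
\end{equation*}
where the $\mathrm{Sto}_d\subset\GL(V)$ are the Stokes groups. A point
of the target is the same as a formal monodromy together with a torsor
under the Stokes sheaf which is trivialized at each $\theta_j$. These
torsors have no nontrivial automorphisms, and by the theorem of
Loday-Richaud~\cite{LR}, each of them is represented by a unique
collection of Stokes matrices. The morphism is therefore bijective.
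Since both varieties are smooth, it is an isomorphism. Furthermore,
$U_jU_{j+1}$ is closed in $\SL(V)$, as it is an orbit of a unipotent
group. Hence, the entries of the $u_j$ are fixed polynomials in the
entries of $q_x$ and the $J_j$.

It follows that $f(\St(b))$ is a fixed polynomial in the entries of
$q=e^{-2\pi i\nu}$ and the entries of the continuations of the $Y_j$ to
a base point along finitely many paths. This proves that $\St$ is
holomorphic, and it gives the bound with $\delta$ a product of powers of
the polynomials $\delta_0$. The last statement follows from Riemann's
extension theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauss}]
Suppose that $h\in H(\bK)$ stabilizes the generic framed bundle
$\mathbf{p}$. Then $\eta(h)$ is a root of unity. For general nonresonant
$b$, the element $h$ specializes to an element that fixes $\St(b)$.
Since $f(\St(b))$ is not identically zero, $\eta(h)=1$. Thus,
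$\eta\in\cX$.

By Lemma~\ref{growth}, the function
\begin{equation*}
\Xi(b)=\frac{f(\St(b))}{\rho_\eta(b)\,\Gamma_\eta(\pi(b))}
\end{equation*}
is meromorphic on $B$. Let $n\in\Lambda'$. The relations \eqref{gh} and
\eqref{cocycle} specialize to all nonresonant points $(b,b')$ of a dense
Zariski open subset of $B_n$. At such a point, \eqref{period} gives
$\St(b')=h\St(b)$, and hence $\Xi(b')=\Xi(b)$. The map
$B\to\fa/\Lambda'$ is a local biholomorphism, and it is surjective
because $\Lambda'$ is Zariski dense. Its fiber product with itself is
the disjoint union of the $B_n$ for $n\in\Lambda'$. Therefore, $\Xi$
descends to a meromorphic function on $\fa/\Lambda'$.

We next show that the divisor of $\Xi$ is algebraic. The nonresonant
points of $B$ form a connected complex manifold, and $H$ is connected.
The Zariski closure of the union of the orbits $H\St(b)$ is thus
irreducible. Let $\cR_0$ be its intersection with $\cR^{\mathrm{irr}}$.
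By Theorem~\ref{RH}, $\dim\cR_0\le\dim A+\dim H$. The zero locus of $f$
in $\cR_0$ has smaller dimension, and its nonempty fibers over $A$
contain orbits of dimension $\dim H$. Its image is therefore contained
in a proper closed subset $A_f\subset A$. Now, suppose that $\nu$ is
nonresonant, that no $\ell_i(\nu)$ is an integer, and that
$e^{-2\pi i\nu}\notin A_f$. Choose $b\in B^\circ$ over $\nu+\Lambda'$.
Theorem~\ref{irrthm} shows that $\St(b)\in\cR_0$, so $\Xi$ is
holomorphic and nonzero at $b$. The excluded exponents form a proper
Zariski closed subset of $\fa/\Lambda'$. Since every algebraic divisor
on a torus is principal, there is a trigonometric function $T$ such that
$\Xi_0=\Xi/T$ is a nowhere vanishing, $\Lambda'$-periodic entire
function on $\fa$.

It remains to show that $\Xi_0$ is a constant multiple of a character.
Fix a nonzero $n\in\Lambda'$ and a ball in $\fa$. Choose $\mathcal{K}$
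so that it contains $\re(\nu+wn)$ for $\nu$ in the ball and
$0\le\re w\le1$, and let $\delta$ be given by Lemma~\ref{growth}. Take
$\nu$ general in the ball, and consider the line $w\mapsto\nu+wn$. The
map $\pi$ is finite and surjective over a dense open subset of $\fa$.
For large $|w|$, there is thus a point $b$ over $\nu+wn$, and the
quantities $\|b\|$, $|\rho_\eta(b)|^{-1}$, and $|\delta(\nu+wn)|^{-1}$
are bounded by a power of $|w|$. If $0\le\re w\le1$ and $|\im w|$ is
large, then $|T|^{-1}$ and $|\Gamma_\eta|^{-1}$ are bounded on the line
by $\exp(|w|^2)$. Lemma~\ref{growth} and periodicity now show that
$w\mapsto\Xi_0(\nu+wn)$ is an entire function of finite order.

This function has no zeros and has period $1$. By Hadamard's theorem, it
is a constant multiple of $e^{2\pi ijw}$ for an integer $j$. The
logarithmic derivative of $\Xi_0$ in the direction $n$ thus takes values
in $2\pi i\Z$ on a dense subset of the ball, so it is constant. As this
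holds for all $n\in\Lambda'$, the function $\Xi_0$ is a constant
multiple of a character of $\fa/\Lambda'$. We may take $T_f=T\,\Xi_0$.
\end{proof}

\end{document}
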